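\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainalt}{Main Theorem (Alternative Form)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eE}{{\mathfrak E}}
\newcommand{\eG}{{\mathfrak G}}
\newcommand{\eH}{{\mathfrak H}}
\newcommand{\eL}{{\mathfrak L}}
\newcommand{\eM}{{\mathfrak M}}
\newcommand{\eN}{{\mathfrak N}}
\newcommand{\eU}{{\mathfrak U}}
\newcommand{\eY}{{\mathfrak Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}{\operatorname{sq}_-}
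\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nudel$'$man's problem for every index]
{Nudel$'$man's Problem in the Generalized Schur Class:
Solvability for Every Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary scalar data we find all integers $\kappa$ such that
Nudel$'$man's interpolation problem has a solution in the generalized
Schur class $\bS_\kappa$, and we decide when the solution is unique.
The answer involves two numbers $\kappa_0\le\kappa_1$ computed from
Hermitian forms of the data. The first step is to prove the existence
theorem of Alpay, Constantinescu, Dijksma, and Rovnyak with no kernel
or boundedness hypothesis. This is done for operator-valued data, for
which we also show that the set of attainable $\kappa$ has at most one
gap. Applications include interpolation on arbitrary subsets of the
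disk, Sarason's problem, and Loewner's theorem and its dual for
generalized Nevanlinna functions.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how many poles a solution of Nudel$'$man's
problem can have. The problem is to solve $b=S(A)c$, where $A$ is an
operator on a vector space, $b$ and $c$ are vectors, and $S$ is a
meromorphic function on the unit disk which is bounded by one near the
boundary in the sense of the generalized Schur class. The holomorphic
case is treated in \cite[Chapter~2]{RR}.

Alpay, Constantinescu, Dijksma, and Rovnyak \cite{ACDR} introduced the
equation $f(A)c=B(A)b$, with $f$ a Schur function and $B$ a Blaschke
product of degree $\kappa$. Their Main Theorem asserts that, under a
kernel condition on the data, it is solvable if and only if a certain
Hermitian form has at most $\kappa$ negative squares. The proof has a
gap: an operator on a nonclosed subspace is taken to be bounded
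because it is a contraction plus an operator of finite rank. A
corrigendum followed, and in the revised version \cite{ADR} several
theorems are withdrawn and posed as open problems; see also \cite{Ro}.
The original argument is valid under the inequality \eqref{eq:dom}
below, which as we recall is the hypothesis adopted in the revision.
That inequality can fail for infinite sets of nodes and for boundary
data. Moreover, even when $(f,B)$ exists, the two functions may have
common zeros, and then $f/B$ need neither have $\kappa$ poles nor
interpolate.

We remove both the kernel condition and \eqref{eq:dom}, and then
settle the question of true solutions. For scalar data there are
explicit numbers $\kappa_0\le\kappa_1\le\infty$ such that there is no
solution with fewer than $\kappa_0$ poles, and none with $\kappa$
poles if $\kappa_0<\kappa<\kappa_1$. Apart from one explicit
obstruction, there are infinitely many for each $\kappa\ge\kappa_1$.
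An exact test decides the remaining case $\kappa=\kappa_0<\kappa_1$.
For operator-valued data we prove the existence theorem and show that
there is still at most one gap, but we have no formula for its end.

The closest earlier results known to us concern special data or assume
a nondegenerate Pick operator.
\smallskip

\noindent Finitely many nodes, invertible Pick matrix: \cite{AD,B1,BH}

\noindent Finitely many nodes, singular Pick matrix, where the gap
already appears: \cite{B2,W}

\noindent A similar gap in Kre{\u\i}n's continuation problem: \cite{KW}

\noindent Pick matrices on infinite sets: \cite{BKR}

\noindent Nehari--Takagi, bitangential, and abstract problems:
\cite{AAK,Ba,DD}
\smallskip

\noindent We take from Ball and Helton \cite{BH} their lifting theorem
and the view of interpolation data as an invariant subspace of a
Kre{\u\i}n space. Other borrowed ideas are identified where they are used.

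The results are stated in Section~\ref{S:main}, applied in
Sections~\ref{S:disk} and~\ref{S:half}, and proved in
Section~\ref{S:proof}. The applications include the theorems of
\cite{ACDR} for which \eqref{eq:dom} is unavailable, and the dual
Loewner theorem left open there. We cite \cite{ACDR} by the numbering
of its arXiv version, and have not matched these theorems against the
wording of the problems in \cite{ADR}.

\section{Main Theorem}\label{S:main}

For a Hermitian form $\cF$ on a vector space, $\sq\cF\le\infty$ is the
supremum of the dimensions of its negative definite subspaces. Let
$\bS_0$ be the closed unit ball of $H^\infty$ on the unit disk $\bD$,
and put $\beta_a(z)=(z-a)/(1-\bar az)$ for $a\in\bD$. A Blaschke
product of degree $\kappa$ is a unimodular constant times $\kappa$
such factors. By the Kre{\u\i}n--Langer theorem \cite{KL72}, the
{\bf generalized Schur class} $\bS_\kappa$ consists of the functions
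$f/B$, where $f\in\bS_0$, $B$ is a Blaschke product of degree $\kappa$,
and $f$ and $B$ have no common zero.

The {\bf data} $(A,b,c)$ consist of a linear operator $A$ on a complex
vector space $\cV$ and vectors $b,c\in\cV$. We write $(x,x')$ for the
pairing of $\cV$ with its algebraic dual $\cV'$, and $A'$ for the dual
operator.

\begin{definition}\label{D:adm}
A linear subspace $\cD$ of $\cV'$ is {\bf admissible} if
\begin{enumerate}
\item[(i)] $A'\cD\subseteq\cD$, and
\item[(ii)] the sequences $(A^jb,x')$ and $(A^jc,x')$, $j\ge0$, are
square summable for each $x'\in\cD$.
\end{enumerate}
For $p=\sum p_jz^j$ and $q=\sum q_jz^j$ in $H^2$, the equation
$p(A)c=q(A)b$ means that $\sum p_j(A^jc,x')=\sum q_j(A^jb,x')$ for all
$x'\in\cD$.
\end{definition}

In \cite{ACDR} it is also required that an $x'\in\cD$ which vanishes
on every $A^jc$ vanish on every $A^jb$, and the proof there needs the
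stronger condition
\begin{equation}\label{eq:dom}
\sum_{j=0}^\infty|(A^jb,x')|^2\le M\sum_{j=0}^\infty|(A^jc,x')|^2,
\qquad x'\in\cD,
\end{equation}
for a constant $M$. We assume neither.

\begin{definition}
A {\bf pair of degree $\kappa$} is a pair $(f,B)$, with $f\in\bS_0$
and $B$ a Blaschke product of degree $\kappa$, such that
$f(A)c=B(A)b$. Its {\bf quotient} is $f/B$. If $f$ and $B$ have no
common zero, the pair is {\bf coprime} and its quotient, which lies in
$\bS_\kappa$, is a {\bf solution of index $\kappa$}.

An {\bf annihilator} is a nonzero $\theta\in H^\infty$ with
$\theta(A)c=0$. A point $\lambda\in\bD$ is {\bf blocking} if
$p(\lambda)=q(\lambda)=0$ whenever $p,q\in H^2$ and $p(A)c=q(A)b$.
\end{definition}

Define forms on $\cD$ by
\begin{align*}
\cF(x',y')&=\sum_{j=0}^\infty\Big[(A^jc,x')\overline{(A^jc,y')}
 -(A^jb,x')\overline{(A^jb,y')}\Big],\\
\cF_n(x',y')&=\sum_{j=0}^n(A^jb,x')\overline{(A^jb,y')},
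\end{align*}
and set
\begin{equation}\label{eq:k01}
\kappa_0=\sq\cF,\qquad
\kappa_1=\begin{cases}
\displaystyle\sup_{n\ge0}\,\min_{t>0}\,\sq(\cF-t\cF_n)
 &\text{if there is an annihilator,}\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
Clearly $\kappa_0\le\kappa_1$.

\begin{maintheorem}
Let $\cD$ be admissible for the data $(A,b,c)$, and let $\kappa$ be a
nonnegative integer.
\begin{enumerate}
\item[(1)] A pair of degree $\kappa$ exists if and only if
$\kappa\ge\kappa_0$.
\item[(2)] If $\kappa_0\le\kappa<\kappa_1$, all pairs of degree $\kappa$
have the same quotient. A solution of index $\kappa$ then exists if
and only if $\kappa=\kappa_0$ and, for every $\lambda\in\bD$, the
restriction of $\cF$ to $(A'-\lambda)\cD$ has $\kappa_0$ negative squares.
\item[(3)] If $\kappa\ge\kappa_1$, the pairs of degree $\kappa$ have
infinitely many quotients. If there is no blocking point, there are
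infinitely many solutions of index $\kappa$. If there is one, there is
no solution of any index.
\end{enumerate}
\end{maintheorem}

A single form suffices to separate cases (2) and (3). By
Lemma~\ref{L:slack}, when there is an annihilator, $\kappa\ge\kappa_1$
if and only if $\sq(\cF-t\cF_\kappa)\le\kappa$ for some $t>0$. Blocking
points do occur: $0$ is one if $A=0$, $\cD=\cV'$, and $b,c$ are
linearly independent. We shall see that they never occur when
\eqref{eq:dom} holds.

For the operator version, let $\eU$ and $\eY$ be nonzero separable
Hilbert spaces, and let $b\colon\eU\to\cV$ and $c\colon\eY\to\cV$ be
linear maps. Condition (ii) now says that for each $x'\in\cD$ there
are $h_{x'}=\sum h_jz^j\in H^2(\eY)$ and $k_{x'}=\sum k_jz^j\in H^2(\eU)$
with
\begin{equation}\label{eq:hk}
(A^jcy,x')=\ip{y}{h_j},\qquad (A^jbu,x')=\ip{u}{k_j},
\qquad y\in\eY,\ u\in\eU.
\end{equation}
Put $\cF(x',y')=\ip{h_{y'}}{h_{x'}}-\ip{k_{y'}}{k_{x'}}$ and
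$\kappa_0=\sq\cF$. In a pair of degree $\kappa$, the function $f$ is
holomorphic with values in the contractions from $\eU$ to $\eY$, and
$B$ is a Blaschke--Potapov product of degree $\kappa$: a unitary
constant times $\kappa$ factors $1-Q+\beta_aQ$, with $Q$ a rank-one
orthogonal projection on $\eU$. The equation is
\[
\sum_j(A^jcf_ju,x')=\sum_j(A^jbB_ju,x'),\qquad u\in\eU,\ x'\in\cD.
\]
The quotient is $fB^{-1}$, and coprime means that
$\ker f(z)\cap\ker B(z)=\{0\}$ for all $z\in\bD$. The quotient belongs
to the operator-valued class $\bS_{\kappa'}$ for some
$\kappa'\le\kappa$, and $\kappa'=\kappa$ for a coprime pair
\cite{KL72}, \cite[\S4.2]{ADRS}. For $\eU=\eY=\bC$ these notions
reduce to the previous ones.

\begin{theorem}\label{T:op}
Let $\cD$ be admissible for operator-valued data.
\begin{enumerate}
\item[(1)] A pair of degree $\kappa$ exists if and only if
$\kappa\ge\kappa_0$.
\item[(2)] Let $S$ be a solution of index $\kappa$. Suppose that
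$\kappa>\kappa_0$, or that some pair of degree $\kappa$ has a quotient
other than $S$. Then there are infinitely many solutions of index
$\kappa'$ for every $\kappa'\ge\kappa$.
\end{enumerate}
\end{theorem}

Thus the set of indices of solutions is empty, or $\{\kappa_0\}$, or a
half-line of integers, or the union of $\{\kappa_0\}$ and a half-line.
At an isolated index the solution is unique.

\section{Classical problems on the unit disk}\label{S:disk}

Our first application is Pick--Nevanlinna interpolation on an
arbitrary set. Given $\Omega\subseteq\bD$ and $w\colon\Omega\to\bC$,
define kernels on $\Omega$ by
\[
K(\zeta,z)=\frac{1-w(z)\overline{w(\zeta)}}{1-z\bar\zeta},\qquad
K_n(\zeta,z)=w(z)\overline{w(\zeta)}\sum_{j=0}^n(z\bar\zeta)^j .
\]
Let $\kappa_0=\sq K$. Let $\kappa_1=\sup_n\min_{t>0}\sq(K-tK_n)$ if
$\sum_{z\in\Omega}(1-|z|)<\infty$, and $\kappa_1=\infty$ otherwise.

\begin{theorem}\label{T:pick}
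There are $f\in\bS_0$ and a Blaschke product $B$ of degree $\kappa$
with $f=Bw$ on $\Omega$ if and only if $\kappa\ge\kappa_0$. There is
an $S\in\bS_\kappa$ which is holomorphic and equal to $w$ at every
point of $\Omega$ if and only if either
\begin{enumerate}
\item[(a)] $\kappa\ge\kappa_1$, in which case there are infinitely
many; or
\item[(b)] $\kappa=\kappa_0<\kappa_1$ and deleting any one point from
$\Omega$ leaves $\sq K$ unchanged, in which case there is exactly one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cV$ consist of all functions on $\Omega$, and take $A$ to be
multiplication by $z$, $b=w$, $c=1$. Let $\cD$ be the span of the point
evaluations. Then $\cF$ and $\cF_n$ are the forms of $K$ and $K_n$,
and $p(A)c=q(A)b$ means that $p=qw$ on $\Omega$. In a coprime pair,
$B$ cannot vanish on $\Omega$, so the solutions are the interpolating
functions. The space $(A'-\lambda)\cD$ is spanned by the evaluations
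on $\Omega\setminus\{\lambda\}$.

An annihilator exists precisely when $\Omega$ satisfies the Blaschke
condition. In that case no $\lambda$ is blocking: take for $q$ the
Blaschke product with zeros $\Omega\setminus\{\lambda\}$, and
$p=w(\lambda)q$, reading $w(\lambda)=0$ if $\lambda\notin\Omega$. Now
apply the Main Theorem.
\end{proof}

The first assertion is \cite[Theorem~3.2]{ACDR}; compare \cite{BKR}.
It lies outside \eqref{eq:dom} already for $\Omega=\bD$, $w(0)=1$, and
$w=0$ elsewhere, where $\kappa_0=1$.

If $\Omega$ is finite with Pick matrix $P$, then
$\kappa_1=\kappa_0+\dim\ker P$, in agreement with \cite{B2,W}. Indeed,
for large $n$, if $\cF_n(x',x')=0$ and $x'\ne0$, then $x'$ vanishes on
every $A^jb$, and so $\cF(x',x')>0$. Hence $\cF_n$ is positive definite
on the null space of $\cF$. Splitting $\cD$ into this null space and
its $\cF_n$-orthogonal complement gives the formula.
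\medskip

\noindent{\bf Example.} For infinite $\Omega$ the gap is not detected
by singular Pick matrices. Let $\theta$ be an infinite Blaschke
product with simple zeros. Let $\Omega$ consist of these zeros and a
set $\Omega_1$ of $d$ other points, and let $w=\theta|_\Omega$. All
Pick matrices are positive definite, because $\theta$ is not a finite
Blaschke product. The pairs are the $(\theta f,B)$ with $f\in\bS_0$
and $f=B$ on $\Omega_1$. The latter problem has the $d\times d$ zero
matrix as its Pick matrix. So solutions exist exactly for $\kappa=0$
and $\kappa\ge d$.
\medskip

Next we consider generalized interpolation in the sense of Sarason
\cite{Sa}. For $C\in\bS_0$, let $\eH(C)$ be the Hilbert space with
reproducing kernel
$K_C(\zeta,z)=(1-C(z)\overline{C(\zeta)})/(1-z\bar\zeta)$. Let $E$ be
its inclusion into $H^2$, and put $G=E^*E$. Let $T$ be the completely
nonunitary contraction on $\eH(C)$ whose adjoint is the backward
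shift. For $S=f/B\in\bS_\kappa$ in lowest terms, $S(T)$ denotes
$B(T)^{-1}f(T)$ when $B(T)$ is invertible.

\begin{theorem}\label{T:sarason}
Let $R$ be a bounded operator on $\eH(C)$ commuting with $T$, and let
$\kappa_0=\sq(G-RGR^*)$. There are $f\in\bS_0$ and a Blaschke product
$B$ of degree $\kappa$ with $B(T)R=f(T)$ if and only if
$\kappa\ge\kappa_0$. Moreover $R=S(T)$ for some $S\in\bS_\kappa$ if
and only if either
\begin{enumerate}
\item[(a)] $C$ is inner and $\kappa\ge\kappa_1$, where $\kappa_1$ is
given by \eqref{eq:k01} for $A=T$, $c=K_C(0,\cdot)$, $b=Rc$, and the
continuous linear functionals on $\eH(C)$; or
\item[(b)] $\kappa=\kappa_0$, and the form of $G-RGR^*$ has $\kappa_0$
negative squares on the range of $T^*-\lambda$ for every $\lambda\in\bD$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the data in (a). For $x'=\ip{\cdot}{g}$, the functions in
\eqref{eq:hk} are $h_{x'}=Eg$ and $k_{x'}=ER^*g$. Hence $\cD$ is
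admissible and $\cF(x',x')=\ip{(G-RGR^*)g}{g}$. Write $M_\varphi$ for
multiplication by $\varphi\in H^\infty$ on $H^2$. Replacing $g$ by
$T^{*j}g$, we see that $f(A)c=B(A)b$ means $M_f^*E=M_B^*ER^*$. Since
$M_\varphi^*E=E\varphi(T)^*$, this is the equation $f(T)=B(T)R$. For a
coprime pair there are $u,v\in H^\infty$ with $uf+vB=1$, and then
$u(T)R+v(T)$ is an inverse of $B(T)$.

If $C$ is inner, it is an annihilator. In this case $E$ is isometric,
so \eqref{eq:dom} holds and there is no blocking point. If $C$ is not
inner, $1-M_CM_C^*$ is injective. Then $\eH(C)$ is dense in $H^2$, and
there is no annihilator. The Main Theorem gives the result.
\end{proof}

The first assertion is \cite[Theorem~3.6]{ACDR}. The next theorem is
\cite[Theorem~3.7]{ACDR}, without the assumption that $c\ne0$ a.e.
Here $\sigma$ is normalized Lebesgue measure on the circle.

\begin{theorem}\label{T:bdry}
Let $b,c$ be measurable functions on a Borel set
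$\Delta\subseteq\partial\bD$, with $|b|+|c|>0$ on a set of positive
measure. Let $\cD=\{\varphi: b\varphi,c\varphi\in L^2(\Delta)\}$.
There is an $S\in\bS_\kappa$ with $b=Sc$ a.e.\ on $\Delta$ if and only
if the form
\[
L(\varphi,\psi)=\lim_{r\uparrow1}\int_\Delta\int_\Delta
\frac{c(u)\overline{c(v)}-b(u)\overline{b(v)}}{1-r^2u\bar v}\,
\varphi(u)\overline{\psi(v)}\,d\sigma(u)\,d\sigma(v)
\]
on $\cD$ has $\kappa$ negative squares.
\end{theorem}

\begin{proof}
Let $A$ be multiplication by $u$ on the span of the functions $u^jb$
and $u^jc$, $j\ge0$, and let $\varphi\in\cD$ act by
$x\mapsto\int_\Delta x\varphi\,d\sigma$. Bessel's inequality shows that
$\cD$ is admissible, and expansion of the geometric series gives
$\cF=L$. The equation $f(A)c=B(A)b$ says that
$\int_\Delta(fc-Bb)\varphi\,d\sigma=0$ for all $\varphi\in\cD$, that
is, $fc=Bb$ a.e.\ on $\Delta$.

By part (1) of the Main Theorem, $\sq L\le\kappa$ if and only if
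$b=Sc$ for some $S\in\bS_{\kappa'}$ with $\kappa'\le\kappa$. Such an
$S$ is unique, since $c\ne0$ on a set of positive measure and $S$ is
determined by its boundary values there. Its index therefore equals
$\sq L$.
\end{proof}

\section{Boundary interpolation on a half-plane}\label{S:half}

The {\bf generalized Nevanlinna class} $\bN_\kappa$ consists of the
meromorphic functions $f$ on the upper half-plane for which the kernel
$(f(z)-\overline{f(\zeta)})/(z-\bar\zeta)$ has $\kappa$ negative
squares \cite{KL77}. Put $\beta(z)=(z-i)/(z+i)$. Then $f\in\bN_\kappa$
if and only if $(f-i)/(f+i)=S\circ\beta$ with $S\in\bS_\kappa$ and
$S\not\equiv1$. In particular $\im f\ge0$ a.e.\ on the real line.
Throughout this section $\Delta$ is a Borel subset of the line of
positive measure.

\begin{theorem}\label{T:loewner}
Let $f_0$ be a complex measurable function on $\Delta$, and let
$\cD=\{\varphi:\varphi,f_0\varphi\in L^2(\Delta)\}$. There is an
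$f\in\bN_\kappa$ with $f=f_0$ a.e.\ on $\Delta$ if and only if the form
\begin{equation}\label{eq:loewner}
L(\varphi,\psi)=\lim_{\eps\downarrow0}\int_\Delta\int_\Delta
\frac{f_0(s)-\overline{f_0(t)}}{s-t+i\eps}\,
\varphi(s)\overline{\psi(t)}\,ds\,dt
\end{equation}
on $\cD$ has $\kappa$ negative squares.
\end{theorem}

\begin{proof}
Take $b=f_0-i$ and $c=f_0+i$, let $A$ be multiplication by $\beta$ on
the span of the $\beta^jb$ and $\beta^jc$, and put
$(x,\varphi)=\int_\Delta x(t)\varphi(t)(t+i)^{-1}dt$. The functions
$\beta^j/(t+i)$ are orthogonal and of equal norm in $L^2$ of the line.
Hence $\cD$ is admissible, and for $p,q\in H^\infty$ the equation
$p(A)c=q(A)b$ means that $(p\circ\beta)c=(q\circ\beta)b$ a.e. By
\cite[pp.~33--34]{RR}, for $\varphi,\psi\in L^2(\Delta)$,
\[
\sum_{j=0}^\infty\int_\Delta\frac{\beta^j\varphi}{t+i}\,dt\;
\overline{\int_\Delta\frac{\beta^j\psi}{t+i}\,dt}
=\lim_{\eps\downarrow0}\frac i2\int_\Delta\int_\Delta
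\frac{\varphi(s)\overline{\psi(t)}}{s-t+i\eps}\,ds\,dt .
\]
This gives $\cF=L$. As in Theorem~\ref{T:bdry}, $\sq L=\kappa$ if and
only if $b=(S\circ\beta)c$ for some $S\in\bS_\kappa$. Here
$S\not\equiv1$ because $b\ne c$, and the result follows.
\end{proof}

This is \cite[Theorem~4.2]{ACDR}. We use it to obtain the full dual
theorem, of which \cite[Theorem~4.5]{ACDR} asserts one direction with
an inequality for the index. Write
$(H_\Delta\varphi)(x)=PV\,\pi^{-1}\int_\Delta\varphi(t)(t-x)^{-1}dt$.

\begin{theorem}\label{T:dual}
Let $\Delta$ be bounded, and let $g_0$ be a bounded real measurable
function on $\Delta$. There is an $h\in\bN_\kappa$ with $h=ig_0$ a.e.\
on $\Delta$ if and only if $g_0\ge0$ a.e.\ and the form
\begin{equation}\label{eq:dual}
\int_\Delta\big[\varphi\bar\psi
-(H_\Delta\varphi)\overline{(H_\Delta\psi)}\,\big]g_0\,dt,
\qquad\varphi,\psi\in L^\infty(\Delta),
\end{equation}
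has $\kappa$ negative squares.
\end{theorem}

\begin{proof}
The condition $g_0\ge0$ is necessary, so assume it, and put
$f_0=-H_\Delta g_0$. For this $f_0$, the forms \eqref{eq:loewner} and
\eqref{eq:dual} have the same number of negative squares. This is
shown in the proofs of Lemma~4.3 and Theorem~4.5(1) of \cite{ACDR}, by
a calculation with Hilbert transforms that uses no interpolation
theorem. By Theorem~\ref{T:loewner}, it remains to prove that $ig_0$
extends to a function in $\bN_\kappa$ if and only if $f_0$ does.

Let $k(z)=\pi^{-1}\int_\Delta g_0(t)(t-z)^{-1}dt$, and choose $M>0$
with $g_0\le M$. Both $k$ and $iM-k$ lie in $\bN_0$. The boundary
function of $k$ equals $ig_0-f_0$ on $\Delta$ and is real a.e.\ off
$\Delta$. If $f\in\bN_\kappa$ extends $f_0$, then $f+k$ extends $ig_0$
and has index at most $\kappa$.

Conversely, let $h\in\bN_\kappa$ extend $ig_0$, and put $f=h-k$. Then
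$f=f_0$ on $\Delta$, and $\im f\ge0$ a.e.\ on the line. The function
$f+iM=h+(iM-k)$ has index at most $\kappa$. So the Cayley transform
$f/(f+2iM)$ of $(f+iM)/M$ has the form $(p/B)\circ\beta$, with
$p\in\bS_0$ and $B$ a Blaschke product of degree at most $\kappa$. Hence
\[
\frac{f-2iM}{f+2iM}=\frac{2p-B}{B}\circ\beta .
\]
The left side has modulus at most one a.e.\ on the line, so
$2p-B\in\bS_0$. Thus $f$ is a generalized Nevanlinna function of index
at most $\kappa$. Both extensions are unique, so their indices are equal.
\end{proof}

\section{Proof of the main results}\label{S:proof}

We work with operator-valued data until further notice. Let $Z$ be
multiplication by $z$, and let $M_\varphi$ be multiplication by
$\varphi$, on any $H^2$ space. Put $e_\lambda=1/(1-\bar\lambda z)$.
Recall that the closed $Z$-invariant subspaces of codimension $\kappa$
in $H^2(\eU)$ are the spaces $BH^2(\eU)$, with $B$ a Blaschke--Potapov
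product of degree $\kappa$. Give $H^2(\eY)\oplus H^2(\eU)$ the
indefinite inner product
\[
[(h,k),(h',k')]=\ip{h}{h'}-\ip{k}{k'} .
\]

Let $\eM$ be any closed $Z^*$-invariant subspace, and let $\sq\eM$ be
the number of negative squares of $[\cdot,\cdot]$ on it. Its orthogonal
companion $\eN=\eM^{[\perp]}$ is closed and $Z$-invariant, hence
invariant under multiplication by scalar $H^\infty$ functions. With
$f$ and $B$ as in Section~\ref{S:main}, call the column
$\Phi=\binom fB$ a {\bf pair for $\eM$} if $\Phi u\in\eN$ for all
$u\in\eU$. Equivalently $\Phi H^2(\eU)\subseteq\eN$, or
\begin{equation}\label{eq:pair}
M_f^*h=M_B^*k,\qquad (h,k)\in\eM .
\end{equation}
Multiplying $\Phi$ on the right by $1-Q+\beta_aQ$ raises its degree by
one and does not change its quotient.

For given data we take $\eM$ to be the closure of
$\{(h_{x'},k_{x'}):x'\in\cD\}$. It is $Z^*$-invariant because $Z^*$
corresponds to $A'$, and its pairs are those of Section~\ref{S:main}.
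A continuous form has the same number of negative squares on a
subspace and on its closure, so $\sq\eM=\kappa_0$.

We use the lifting theorem of Ball and Helton \cite{BH} in the form
given in \cite[Theorem~1.1]{AADM} and \cite[Theorem~5.1]{ACDR}.

\begin{theorem}\label{T:BH}
For $j=1,2$, let $W_j$ be an isometry on a Hilbert space $\eG_j$, let
$\eH_j$ be a closed $W_j^*$-invariant subspace with projection $P_j$,
and put $T_j=P_jW_j|_{\eH_j}$. Let $C\colon\eH_1\to\eH_2$ be bounded,
with $CT_1=T_2C$ and $\sq(1-C^*C)=\kappa<\infty$. Then there are a
closed $W_1$-invariant subspace $\eE$ of codimension $\kappa$ in
$\eG_1$ and a contraction $\widetilde C\colon\eE\to\eG_2$ such that
$\widetilde CW_1|_\eE=W_2\widetilde C$ and $P_2\widetilde C=CP_1|_\eE$.
\end{theorem}

The next proposition proves part (1) of the Main Theorem and of
Theorem~\ref{T:op}. Its point is to take the closure of the data
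first, and then to split off the part that is not a graph.

\begin{proposition}\label{P:exist}
There is a pair of degree $\kappa$ for $\eM$ if and only if
$\sq\eM\le\kappa$.
\end{proposition}

\begin{proof}
Suppose there is such a pair. The elements $(h,k)\in\eM$ with
$k\in BH^2(\eU)$ form a subspace of codimension at most $\kappa$. On
it, $\|k\|=\|M_B^*k\|\le\|h\|$ by \eqref{eq:pair}. Hence
$\sq\eM\le\kappa$. For the converse we may assume $\sq\eM=\kappa$.

Case 1: $\eM$ contains no element $(0,k)$ with $k\ne0$.

Choose a negative definite subspace $\eL\subseteq\eM$ of dimension
$\kappa$. Then $\eM=\eL+\eM_+$, where $\eM_+=\eM\cap\eL^{[\perp]}$ is
closed and nonnegative. The map $\pi(h,k)=h$ is bounded below on
$\eM_+$, since $\|k\|\le\|h\|$ there. So $\pi\eM_+$ is closed, and so
is its finite-dimensional extension $\eH=\pi\eM$. By the closed graph
theorem, $\eM$ is the graph of a bounded operator
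$X\colon\eH\to H^2(\eU)$.

The space $\eH$ is $Z^*$-invariant, $XZ^*=Z^*X$ on $\eH$, and
$\sq(1-XX^*)=\sq(1-X^*X)=\kappa$. As in \cite{ACDR}, apply
Theorem~\ref{T:BH} with $\eH_1=\eG_1=H^2(\eU)$, $\eH_2=\eH$,
$\eG_2=H^2(\eY)$, $W_j=Z$, and $C=X^*$. Write $\eE=BH^2(\eU)$. The
contraction $\widetilde CM_B$ intertwines the shifts, so it equals
$M_f$ for a contractive holomorphic $f$. The adjoint of the relation
$P_2M_f=X^*M_B$ is \eqref{eq:pair}.

Case 2: $\eM$ is arbitrary.

The space $\eM_0=\{k:(0,k)\in\eM\}$ is $Z^*$-invariant. It has
dimension $d\le\kappa$, because $0\oplus\eM_0$ is negative definite.
Thus $\eM_0=H^2(\eU)\ominus B_0H^2(\eU)$ with $B_0$ of degree $d$.
Since $k-B_0M_{B_0}^*k\in\eM_0$ for every $k$, we have two descriptions
of one space:
\[
\eM_1=\{(h,k_1):(h,B_0k_1)\in\eM\}=\{(h,M_{B_0}^*k):(h,k)\in\eM\}.
\]
The first shows that $\eM_1$ is closed and contains no $(0,k_1)$ with
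$k_1\ne0$. The second shows that it is $Z^*$-invariant. Also $\eM$ is
the $[\cdot,\cdot]$-orthogonal sum of $0\oplus\eM_0$ and an isometric
copy of $\eM_1$, so $\sq\eM_1=\kappa-d$. Case~1 gives a pair $(f,B_1)$
of degree $\kappa-d$ for $\eM_1$. Then $M_f^*h=M_{B_1}^*M_{B_0}^*k$ on
$\eM$, and $(f,B_0B_1)$ is a pair of degree $\kappa$ for $\eM$.
\end{proof}

We shall perturb pairs by means of a version of Rouch\'e's theorem.

\begin{lemma}\label{L:rouche}
Let $\Phi=\binom fB$ be a pair of degree $\kappa$. Let
$N=\binom{N_1}{N_2}$ be bounded and holomorphic, with $Nu\in\eN$ for
all $u\in\eU$ and $\|N_2\|_\infty<1$. Suppose that
$\|(f+N_1)u\|\le\|(B+N_2)u\|$ a.e.\ on $\partial\bD$ for all $u$. Then
$\Phi+N=\Phi'O$, where $\Phi'$ is a pair of degree $\kappa$ and
$O,O^{-1}$ are bounded and holomorphic. In particular $\Phi'$ has
quotient $(f+N_1)(B+N_2)^{-1}$, and it is coprime if $(\Phi+N)(z)$ is
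injective for all $z\in\bD$.
\end{lemma}

\begin{proof}
The operator $M_B^*M_{B+N_2}=1+M_B^*M_{N_2}$ is invertible. So
$M_{B+N_2}$ is bounded below, and its range is a complement of the
$\kappa$-dimensional space $\ker M_B^*$. This range is $Z$-invariant,
hence equal to $B'H^2(\eU)$ with $B'$ of degree $\kappa$. Therefore
$B+N_2=B'O$ with $M_O$ invertible. Put $\Phi'=(\Phi+N)O^{-1}$. Its
first component is contractive on the circle, and
$\Phi'u\in(\Phi+N)H^2(\eU)\subseteq\eN$.
\end{proof}

For the next two lemmas and the proof of the Main Theorem the data are
scalar, so that $\eN=\{(p,q):p(A)c=q(A)b\}$. Call a pair
{\bf nonextreme} if $\log(1-|f|)\in L^1$; this is the classical
condition for $f$ not to be an extreme point of $\bS_0$.

\begin{lemma}\label{L:slack}
The following are equivalent:
\begin{enumerate}
\item[(a)] there is a nonextreme pair of degree $\kappa$;
\item[(b)] for every $n$ there is a $t>0$ with $\sq(\cF-t\cF_n)\le\kappa$;
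\item[(c)] there is a $t>0$ with $\sq(\cF-t\cF_\kappa)\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_n$ be the projection of $H^2$ onto the polynomials of degree at
most $n$. For $0<\eps<1$ consider the closed $Z^*$-invariant subspace
\[
\eM_{n,\eps}=\{((h,p),\,k+\eps p):(h,k)\in\eM,\ p\in P_nH^2\}
\]
of $H^2(\bC^2)\oplus H^2$. Its pairs are the $((f,g),B)$ such that
\begin{equation}\label{eq:triple}
(f,B)\text{ is a pair for }\eM,\qquad |f|^2+|g|^2\le1,\qquad
P_n(g-\eps B)=0 .
\end{equation}
With $t=\eps^2/(1-\eps^2)$, completing the square gives
\begin{multline*}
\|h\|^2+\|p\|^2-\|k+\eps p\|^2\\
=\|h\|^2-\|k\|^2-t\|P_nk\|^2
+(1-\eps^2)\Big\|p-\frac{\eps}{1-\eps^2}P_nk\Big\|^2 .
\end{multline*}
Hence $\sq\eM_{n,\eps}=\sq(\cF-t\cF_n)$. By Proposition~\ref{P:exist},
this number is at most $\kappa$ if and only if \eqref{eq:triple} can be
satisfied with $B$ of degree $\kappa$.

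Assume (a). Let $g_0$ be outer with $|g_0|^2=1-|f|^2$ on the circle,
and let $q$ be the Taylor polynomial of order $n$ of $B/g_0$. Then
$g=\eps qg_0$ satisfies \eqref{eq:triple} for small $\eps$. This proves
(b), and (b) implies (c). If (c) holds, we obtain \eqref{eq:triple}
with $n=\kappa$. Here $g\not\equiv0$, since $B$ cannot vanish to order
$\kappa+1$. So $\log(1-|f|^2)\ge\log|g|^2$ is integrable, which is (a).
\end{proof}

The pairs of degree $\kappa$ do not form a convex set, but they do
after a change of normalization. A similar clearing of poles by a
nonnegative polynomial occurs in the integral representation of
$\bN_\kappa$ in \cite{KL77}. Let $\cC_\kappa$ be the set of
$(p,q)\in\eN$ such that $q$ is a polynomial and
\[
z^{-\kappa}q>0,\qquad |p|\le z^{-\kappa}q\qquad\text{on }\partial\bD,
\]
the second inequality holding a.e. This set is a convex cone. For
$B=\gamma\prod_1^\kappa\beta_{a_j}$ put
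$d_B=\bar\gamma\prod_1^\kappa(1-\bar a_jz)^2$.

\begin{lemma}\label{L:cone}
The elements of $\cC_\kappa$ are the positive multiples of the
$(d_Bf,d_BB)$, where $(f,B)$ is a pair of degree $\kappa$. If two
pairs of degree $\kappa$ have different quotients, then there are an
annihilator and a nonextreme pair of degree $\kappa$.
\end{lemma}

\begin{proof}
The functions $d_B$ and $1/d_B$ lie in $H^\infty$, and $d_BB$ is a
polynomial which equals $z^\kappa\prod|z-a_j|^2$ on the circle. So
$(d_Bf,d_BB)\in\cC_\kappa$. Conversely let $(p,q)\in\cC_\kappa$. By
the argument principle $q$ has $\kappa$ zeros in $\bD$; let $B$ be the
Blaschke product with these zeros. Then $q/(d_BB)$ is holomorphic on
the closed disk and positive on the circle, so it is a constant $s>0$.
Thus $(p/(sd_B),B)$ is a pair.

Let $(f_1,B_1)$ and $(f_2,B_2)$ have quotients $S_1\ne S_2$, and put
$\theta=f_1B_2-f_2B_1$. Then
$(\theta,0)=B_2(f_1,B_1)-B_1(f_2,B_2)\in\eN$, so $\theta$ is an
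annihilator. Add the two corresponding elements of $\cC_\kappa$, and
let $(f,B)$ be a pair that represents the sum. On the circle its
quotient is $\rho S_1+(1-\rho)S_2$, where $\rho=r_1/(r_1+r_2)$ and
$r_j=z^{-\kappa}d_{B_j}B_j$. The function $\rho$ is continuous with
values in $(0,1)$, and
\[
1-|f|^2\ge\rho(1-\rho)|S_1-S_2|^2=\rho(1-\rho)|\theta|^2 .
\]
The logarithm of the right side is integrable.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Proposition~\ref{P:exist}.

(2) If two pairs of degree $\kappa$ had different quotients,
Lemmas~\ref{L:cone} and~\ref{L:slack} would give $\kappa_1\le\kappa$.
So all have the same quotient $S_0$. A pair of degree $\kappa_0$ can
be raised to degree $\kappa$, so $S_0$ has at most $\kappa_0$ poles.
A coprime pair can therefore exist only for $\kappa=\kappa_0$. In that
case either all pairs are coprime or none is, according as $S_0$ has
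$\kappa_0$ poles or fewer.

A pair of degree $\kappa_0$ with a common zero at $\lambda$ has the
form $\beta_\lambda(f_1,B_1)$, with $f_1\in\bS_0$ and $B_1$ of degree
$\kappa_0-1$. Now $\beta_\lambda(f_1,B_1)\in\eN$ if and only if
$(z-\lambda)(f_1,B_1)\in\eN$. This says that $f_1(A)c=B_1(A)b$
relative to the admissible set $(A'-\lambda)\cD$. By part (1), such
$f_1,B_1$ exist if and only if $\cF$ has fewer than $\kappa_0$
negative squares on that set. This proves (2).

(3) There is an annihilator $\theta$, and by Lemma~\ref{L:slack} there
is a nonextreme pair $\Phi=(f,B)$ of degree $\kappa$. Let $g$ be outer
with $|g|=1-|f|$ on the circle. The elements $\nu=(\nu_1,\nu_2)$ of
$\eN$ for which
\[
\delta=B\nu_1-f\nu_2
\]
vanishes identically form a proper subspace, since $(\theta,0)$ is not
among them. Choose $\nu\in\eN$ with $\delta\not\equiv0$. Multiplying by
a bounded outer function, we may assume that $|\nu_1|,|\nu_2|\le1$. For
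$0<t\le1/2$ we have, on the circle,
\[
|f+tg\nu_1|\le\tfrac12(1+|f|)\le|B+tg\nu_2| .
\]
By Lemma~\ref{L:rouche}, each $\Phi+tg\nu$ yields a pair of degree
$\kappa$. Their quotients are distinct, because the determinant formed
from $\Phi+tg\nu$ and $\Phi+sg\nu$ is $(t-s)g\delta$.

If there is a blocking point, no pair of any degree is coprime.
Suppose there is none. For each of the finitely many zeros $\mu$ of
$\Phi$, the elements of $\eN$ which vanish at $\mu$ form a proper
subspace. A complex vector space is not a finite union of proper
subspaces. So we can also choose $\nu$ so that $\Phi$ and $\nu$ have
no common zero. Every zero of the vector function $\Phi+tg\nu$ is a
zero of $\delta$. Each of the countably many zeros of $\delta$ is a
zero of $\Phi+tg\nu$ for at most one $t$. Thus all but countably many
$t$ give coprime pairs.
\end{proof}

If $\lambda$ is blocking, then $(0,e_\lambda)\in\eN^{[\perp]}=\eM$.
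This is impossible under \eqref{eq:dom}, which justifies the remark
made in Section~\ref{S:main}.

For operator-valued data the convexity argument is not available.
Instead we perturb a solution along a vector found in the
Sz.-Nagy--Foias model space \cite{SF} of its numerator. The vector
plays the role of a defect vector in the usual parametrization of
solutions by unitary extensions; compare \cite{Ba}.

\begin{proof}[Proof of Theorem~$\ref{T:op}(2)$]
Let $\Phi=\binom fB$ be a coprime pair of degree $\kappa$ with
quotient $S$. There is a pair $\Phi'=\binom{f'}{B'}$ of degree $\kappa$
with quotient $S'\ne S$; if $\kappa>\kappa_0$, raise the degree of a
pair of degree $\kappa_0$. We construct infinitely many solutions of
index $\kappa$ and one of index $\kappa+1$. Since $\kappa+1>\kappa_0$,
the theorem then follows by induction.

Step 1: an additional interpolation condition.

Choose $\lambda\in\bD$ at which $B$ and $B'$ are invertible and
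$S(\lambda)\ne S'(\lambda)$. Choose $y\in\eY$ with
$w=(f(\lambda)-S'(\lambda)B(\lambda))^*y\ne0$. Put
\[
m_\lambda=(e_\lambda y,\,e_\lambda S'(\lambda)^*y),\qquad
\eM^+=\eM+\bC m_\lambda .
\]
Then $\eM^+$ is closed and $Z^*$-invariant, and $\Phi'$ is a pair for
it. Hence $\sq\eM^+\le\kappa$. For $x\in H^2(\eU)$ we have
$[\Phi x,m_\lambda]=\ip{x(\lambda)}{w}$. So the subspace
$\eE=\{x\in H^2(\eU):\ip{x(\lambda)}{w}=0\}$ has codimension one, and
$\Phi\eE$ is $[\cdot,\cdot]$-orthogonal to $\eM^+$.

Step 2: a direction of perturbation.

On the circle let $\hat f=\binom{f}{(1-f^*f)^{1/2}}$, a function with
isometric values. Consider
\[
\Pi=\Big(\big(H^2(\eY)\oplus L^2(\eU)\big)\ominus\hat f\eE\Big)
\oplus\big(H^2(\eU)\ominus B\eE\big),
\]
with the inner product that is positive on the first summand and
negative on the second. It has $\kappa+1$ negative squares. Identify
$(h,k)$ with $((h,0),k)$, and let $P$ be the Hilbert space projection
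onto $\Pi$. For $m=(h,k)\in\eM^+$ and $x\in\eE$ we have
$\ip{\hat fx}{(h,0)}=\ip{Bx}{k}$. So the projections of $(h,0)$ on
$\hat f\eE$ and of $k$ on $B\eE$ have equal norms, and
$[Pm,Pm]=[m,m]$.

The closure $\eL$ of $P\eM^+$ thus has at most $\kappa$ negative
squares. Its orthogonal companion in $\Pi$ is not positive definite.
For otherwise $\eL\cap\eL^{[\perp]}=\{0\}$, and $\eL+\eL^{[\perp]}$
would be a dense subspace of $\Pi$ with at most $\kappa$ negative
squares. Hence there is a nonzero $(\hat g,v)\in\Pi$ which is
orthogonal to $\eL$ and satisfies $\|\hat g\|\le\|v\|$. In particular
$v\ne0$. Let $g\in H^2(\eY)$ be the first component of $\hat g$. Then
$\nu=(g,v)$ is $[\cdot,\cdot]$-orthogonal to $\eM^+$, so $\nu\in\eN$.
Define
\[
\phi=g-Sv\quad\text{on }\bD,\qquad
\eta=B^*v-\hat f^*\hat g\in L^2(\eU).
\]

We claim that $\phi\not\equiv0$. Otherwise $\nu=\Phi x$ with
$x=B^{-1}v$. The function $x$ has no pole, since the leading Laurent
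coefficient at a pole $\mu$ would lie in $\ker\Phi(\mu)$. So
$x\in H^2(\eU)$, and $[\nu,m_\lambda]=0$ gives $x\in\eE$. Then $v$ lies
in $B\eE$ and is orthogonal to it, contrary to $v\ne0$.

Also $\eta\ne0$. Otherwise
$\|v\|=\|\hat f^*\hat g\|\le\|\hat g\|\le\|v\|$ in $L^2$. Equality
forces $\hat g=\hat f\hat f^*\hat g=\hat fB^*v$, and so $\phi\equiv0$.

By the definition of $\Pi$, the function $\eta$ is orthogonal to
$\eE$, hence to $(z-\lambda)H^2(\eU)$. Multiply $\hat g$ and $v$, and
with them $\nu,\phi,\eta$, by $1-\bar\lambda z$, keeping the same
names. We still have $\nu\in\eN$, $\phi\not\equiv0$, and $\eta\ne0$,
and now $\eta\perp zH^2(\eU)$. Therefore $\psi u=\ip{u}{\eta}_\eU$ is
in $H^2$ for each $u\in\eU$. This defines a nonzero holomorphic
function $\psi$ whose values are bounded functionals on $\eU$.

Step 3: the perturbation.

In this step norms are taken pointwise on the circle. Put
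$\omega=1+\|\hat g\|^2+\|v\|^2\in L^1$, and let $W$ be the Herglotz
integral of $\omega$. Thus $\re W\ge1$ in $\bD$ and $\re W=\omega$ on
the circle. Fix $\mu\in\bD$ with $B(\mu)$ invertible, $\phi(\mu)\ne0$,
and $\psi(\mu)\ne0$. For $0<t<1/3$ set
\[
\eps_0=t/W,\qquad \eps=\eps_0+\tfrac12s\eps_0^2,\qquad
\text{where } s=0\text{ or }s=1/\beta_\mu .
\]
On the circle $|1/\eps-1/\eps_0|\le1$ and $|\eps|\le3t/(2\omega)$. Also
$\|\nu\|^2\le\omega$ and $\|\psi\|^2\le2\omega$. Hence $\eps\psi$ is
bounded there, and
\[
\re(1/\eps)\ge\omega-1\ge\|\hat g\|^2,\qquad \|\nu\eps\psi\|\le3t .
\]
For $u\in\eU$ and $\tau=\eps\psi u$ we obtain
\begin{align}
\|Bu+\tau v\|^2-\|fu+\tau g\|^2
&\ge\|Bu+\tau v\|^2-\|\hat fu+\tau\hat g\|^2\notag\\
&=2\re(\bar\tau\,\psi u)+|\tau|^2(\|v\|^2-\|\hat g\|^2)\label{eq:ineq}\\
&\ge|\tau|^2\big(2\re(1/\eps)-\|\hat g\|^2\big)\ge0 .\notag
\end{align}

Step 4: solutions of index $\kappa$.

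There is a $\delta>0$ such that $\|\Phi(z)u\|\ge\delta\|u\|$ for all
$z\in\bD$ and $u\in\eU$. Indeed, $\Phi(z)$ is injective and $B(z)$ is a
finite-rank perturbation of a unitary operator, so each $\Phi(z)$ is
bounded below. The bound is locally uniform, and $B^{-1}$ is bounded
near the circle.

Take $s=0$ and $N=\nu\eps\psi$. Then $\eps\psi u\in H^\infty$, so
$Nu\in\eN$, and $\|N\|_\infty\le3t$. By \eqref{eq:ineq} and
Lemma~\ref{L:rouche}, for $3t<\delta$ we get a coprime pair of degree
$\kappa$. Its quotient $S_t$ satisfies
\[
S_t-S=\phi\,\eps\psi\,(B+v\eps\psi)^{-1}.
\]
At $\mu$ this is nonzero for small $t$ and tends to zero with $t$. So
there are infinitely many different $S_t$.

Step 5: a solution of index $\kappa+1$.

Take $s=1/\beta_\mu$. Let $Q$ be the projection onto
$(\ker\psi(\mu))^\perp$, and put $V=1-Q+\beta_\mu Q$. Since $\psi V$
vanishes at $\mu$, we have $\eps\psi Vu\in H^\infty$ for all $u$. So
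Lemma~\ref{L:rouche} applies, by \eqref{eq:ineq}, to the pair $\Phi V$
of degree $\kappa+1$ and to $N=\nu\eps\psi V$. It remains to show that
$\Phi V+N=(\Phi+\nu\eps\psi)V$ is injective at every point of $\bD$
when $t$ is small.

Let $U$ be a disk about $\mu$ on which $B$ is invertible and $\phi$
has no zero. For $z\in U$, the vector $\nu(z)$ is not in the range of
$\Phi(z)$. This gives injectivity on $U\setminus\{\mu\}$. Outside $U$
it follows for small $t$ from Step~4 and the bound
$\|\nu\eps\psi\|\le3t/|\beta_\mu|$. Finally,
\[
(\Phi V+N)(\mu)u=\Phi(\mu)(1-Q)u+\ell(u)\nu(\mu),
\]
where $\ell$ is a linear functional which equals
$\tfrac12\eps_0(\mu)^2\psi(\mu)$ on the range of $Q$. If this vector
is zero, then $(1-Q)u=0$ and $\ell(u)=0$, so $u=0$.
\end{proof}

We close by recording the description of all scalar solutions that
came out of the proof. It requires no nondegeneracy of $\cF$.

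\begin{mainalt}
For scalar data and an admissible set $\cD$, the convex cone
$\cC_\kappa$ is nonempty if and only if $\sq\cF\le\kappa$. Its rays
correspond one-to-one to the pairs of degree $\kappa$, taken up to a
common unimodular factor. The solutions of index $\kappa$ are the
functions $p/q$, where $(p,q)\in\cC_\kappa$ and $p,q$ have no common
zero in $\bD$.
\end{mainalt}

\begin{proof}
Combine Proposition~\ref{P:exist} and Lemma~\ref{L:cone}. The zeros of
$q=d_BB$ in $\bD$ determine $B$ up to a unimodular factor, and $d_B$
has no zero in $\bD$.
\end{proof}

\end{document}
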